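# The phase diagram of noise-induced strong stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leimbach, Mattingly and Scheutzow showed that angular noise can turn an explosive planar ODE into a stochastic flow with a weak random attractor. They asked for sharp conditions, and suspected that these coincide with the conditions for stability of the one-point motion. We find the exact critical exponent. Below it there is a pullback attractor, and we determine the stretched-exponential order of its tail. Above it, solutions escape to infinity. On the three faces of the critical surface we determine the critical noise strengths. On two faces there is an intermediate phase: the one-point motion is non-explosive and has an invariant probability measure, but the flow blows up instantly. So the two conditions do not always coincide.

## 1. Introduction and results

For $v,w,\gamma,\sigma>0$ consider, in polar coordinates,

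$$
dr=(r^v-r^w\cos^2\phi)\,dt,\qquad d\phi=-r^\gamma\cos^2\phi\,dt+\sigma\,dW. \tag{1.1}
$$

As in [LMS], the drift is modified inside the unit disc so that it is locally Lipschitz on $\mathbb R^2$. The choice of modification is irrelevant. The set $\mathcal X=\{r\ge1\}$ is forward invariant. Without noise, solutions on the ray $\phi=\pi/2$ explode whenever $v>1$.

Let $\varphi_{s,t}$ be the local flow and $\mathfrak e(Z)$ the explosion time of $\varphi_{0,t}(Z)$. The flow is *strongly complete* if almost surely $\mathfrak e(Z)=\infty$ for all $Z$. A *pullback attractor* is a strictly invariant compact random set $\mathcal A$ such that $\sup_{Z\in D}\operatorname{dist}(\varphi_{-t,0}(Z),\mathcal A)\to0$ almost surely for every bounded $D$. For a *weak attractor* the convergence is only in probability.

### Previous results

The best result for (1.1) that we know of is that of Leimbach, Mattingly and Scheutzow [LMS]. If

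$$
w>v>1,\qquad v<1+\tfrac23\gamma,\qquad \gamma<w-1, \tag{1.2}
$$

then the flow is strongly complete and has a weak attractor. Its radius $|\mathcal A|=\max_{Z\in\mathcal A}|Z|$ satisfies $\mathbb P(|\mathcal A|\ge R)\le e^{-c(\log R)^2}$ for large $R$. Their concluding section asks for sharp conditions for the attractor and for stability of the one-point motion, and suggests that the two are the same.

For other planar equations, stabilization of the one-point motion is proved in [AKM, HM], and [LS] shows that it need not imply strong completeness. Chemnitz, Engel and Scheutzow [CES] recently obtained sharp exponents for strong completeness and weak attractors for a sheared Ornstein–Uhlenbeck process. These results do not cover (1.1).

### New results

We distinguish three mutually exclusive phases.

- **(A) Attractor.** The flow is strongly complete and has a pullback attractor.
- **(G) Gap.** For each $Z$, almost surely $\mathfrak e(Z)=\infty$, and the one-point motion has an invariant probability measure on $\mathcal X$. However, $\inf_Z\mathfrak e(Z)=0$ almost surely.
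- **(E) Escape.** For each $Z\in\mathcal X$, almost surely $r_t\to\infty$ as $t\uparrow\mathfrak e(Z)$. If $v>1$, then $\mathfrak e(Z)<\infty$ almost surely. In particular there is no weak attractor.

Define

$$
v_c=\begin{cases}
(w+1)/2, & \gamma\le\frac34(w-1),\\
1+2\gamma/3, & \frac34(w-1)\le\gamma\le w-1,\\
w-\gamma/3, & \gamma\ge w-1,
\end{cases}
\qquad
\kappa=\max\{w-v,\tfrac23\gamma\}-(v-1).
$$

**Theorem 1.** *Let $v,w,\gamma,\sigma>0$. If $v>v_c$, then (E) holds. If $v<v_c$, then (A) holds. In the latter case $\kappa>0$, invariant probability measures $\mu$ on $\mathcal X$ exist, and for some $c,C>0$ each of them satisfies*

$$
e^{-CR^\kappa}\le\mu(r>R)\le\mathbb P(|\mathcal A|\ge R)\le e^{-cR^\kappa}\qquad\text{for all large }R. \tag{1.3}
$$

At $v=v_c$ the noise strength matters. Put

$$
\sigma_*=\Big(\frac{48^{1/6}\,\Gamma(1/6)}{3\sqrt\pi}\Big)^{3/2}\approx2.82 .
$$

Let $\theta_1$ be the zero of

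$$
I(\theta)=\int_{\mathbb R}(1-z^2)\,e^{-(1-z^2)^2/(4\theta)}\,dz .
$$

Let $\theta_2$ and $\theta_3$ be the values of $\theta$ at which the lowest eigenvalue on $L^2(\mathbb R)$ vanishes for, respectively,

$$
H^{\rm I}_\theta=-\frac\theta2\partial_z^2+\frac{z^2(1-z^2)^2}{8\theta}+\frac{7z^2-5}4,\qquad
H^{\rm II}_\theta=-\frac\theta2\partial_z^2+\frac{(z^2-\frac1{16})^2}{2\theta}-z-1 .
$$

Section 7 shows that these positive constants are well defined and that $\theta_1<1<\frac32<\theta_2<2$.

**Theorem 2.** *Let $v=v_c$.*

- **Face I**, $\gamma<\frac34(w-1)$. *Put $\theta=\sigma^2/(v-1)$. Then (E) holds if $\theta<\theta_1$, (G) holds if $\theta_1<\theta<\theta_2$, and (A) holds if $\theta>\theta_2$.*
- **Face II**, $\frac34(w-1)<\gamma<w-1$. *Then (G) holds if $\sigma^2<\theta_3(v-1)^3$, and (A) holds if $\sigma^2>\theta_3(v-1)^3$.*
- **Face III**, $\gamma>w-1$. *Then (E) holds if $\sigma<\sigma_*$, while (A) and (1.3) hold if $\sigma>\sigma_*$.*

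For example, $(v,w,\gamma,\sigma)=(2,3,1,1)$ is in phase (G). So for $v>1$ the suggestion of [LMS] is true off the critical surface and fails on open parts of it.

The theorems classify all parameters outside a set of codimension two. We do not treat $v=v_c$ when $\gamma\in\{\frac34(w-1),w-1\}$, or when $\sigma$ is exactly at a threshold.

### Sources of ideas

Comparison with a frozen radius (Lemma 2.1) and the chain of dominating discs (end of Section 6) come from [LMS]. Building Lyapunov functions from Poisson equations in a scaling variable follows [AKM, HM]. The integral defining $\sigma_*$ is the classical one for the stochastic Riccati equation [FL]. On faces I and II we run the equation backwards from candidate blow-up times. This is modelled on the theory of Brownian slow points [D, GP], where an eigenvalue also decides whether exceptional times exist.

## 2. Preliminaries

Put $x=\pi/2-\phi$, $B=-W$, and

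$$
p=v-1,\qquad q=w-1,\qquad \alpha=w-v,\qquad m=\max\{\alpha,2\gamma/3\},
$$

so that $\kappa=m-p$. On $\mathcal X$ the equation reads

$$
\frac{d}{dt}\log r=r^p(1-r^\alpha\sin^2x),\qquad x_t=x_0+A_t+\sigma B_t,\qquad A_t=\int_0^t r^\gamma\sin^2x\,ds . \tag{2.1}
$$

We regard $x$ as real and shift it by multiples of $\pi$ when convenient. Since $v_c-1=\min\{\max(q/2,2\gamma/3),\,q-\gamma/3\}$,

$$
v<v_c\iff \kappa>0\text{ and }\alpha>\gamma/3,\qquad\quad v>v_c\iff\kappa<0\text{ or }\alpha<\gamma/3 .
$$

The three faces are

$$
\text{I: } p=\alpha>\tfrac23\gamma;\qquad
\text{II: } p=\tfrac23\gamma,\ \ \tfrac13\gamma<\alpha<p;\qquad
\text{III: } \alpha=\tfrac13\gamma,\ \ \kappa>0 .
$$

The noise is a rigid rotation. Removing it leaves an ODE, so the local flow is defined for every continuous path $B$ and depends continuously on the initial point and on $B$. A *trajectory* is any solution for the given path, and its initial point may depend on $B$. Events that quantify over trajectories are analytic or co-analytic, hence measurable after completion.

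If the flow is strongly complete, then almost surely no trajectory explodes, because every trajectory is alive at some rational time. The flow is then a random dynamical system. We use the following criterion [CF, Theorem 3.11]. *If a compact random set contains $\varphi_{-t,0}(D)$ for all large $t$, almost surely for each bounded $D$, then there is a pullback attractor inside that set.*

Constants $c,C>0$ may depend on the parameters and may change from line to line.

**Lemma 2.1 (rotation).** *For large $K$ there are a number $\Omega(K)\sim(\sigma K/\sigma_*)^{2/3}$ and a continuous martingale $M$, with $M_0=0$ and $\langle M\rangle_t\le CK^{2/3}t$, such that almost surely, for all $t$ and all trajectories in $\mathcal X$:*

- *if $r^\gamma\ge K$ on $[0,t]$, then $A_t\ge\Omega t+M_t-2\pi$;*
- *if $r^\gamma\le K$ on $[0,t]$, then $A_t\le\Omega t+M_t+2\pi$.*

*Proof.* Put $\lambda=2K/\sigma^2$ and

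$$
f(x)=\frac2{\sigma^2}\int_0^\infty\exp\Big(-\lambda\int_{x-u}^x\sin^2y\,dy\Big)du .
$$

Then $f$ is positive and $\pi$-periodic, and $\frac{\sigma^2}2f'+K\sin^2x\,f=1$. Moreover,

$$
\int_{x-u}^x\sin^2y\,dy=\tfrac12(u-\sin u)+\sin u\,\sin^2(x-\tfrac u2)\ge c\min(u^3,u),
$$

so $f\le CK^{-1/3}$.

In $\int_0^\pi f$, the part $u\ge1$ is exponentially small. In the remaining part, take $y=x-u/2\in[-\frac\pi2,\frac\pi2]$ and rescale $u,y$ by $\lambda^{-1/3}$. Dominated convergence, with majorant $e^{-c(u^3+uy^2)}$, gives

$$
\int_0^\pi f\sim\frac{2\lambda^{-2/3}}{\sigma^2}\int_0^\infty\!\!\int_{\mathbb R}e^{-u^3/12-uy^2}dy\,du=\frac{48^{1/6}\sqrt\pi\,\Gamma(1/6)}{3(\sigma K)^{2/3}} .
$$

Set $\Omega=\pi/\int_0^\pi f$ and $F(x)=\Omega\int_0^xf$. Then $|F(x)-x|\le\pi$ and $0<F'\le CK^{1/3}$.

Let $dX=K\sin^2X\,dt+\sigma\,dB$ with $X_0=0$, and let $M_t=\sigma\int_0^t(F'(X)-1)\,dB$. Itô's formula gives $|X_t-\sigma B_t-\Omega t-M_t|\le\pi$.

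If $r^\gamma\ge K$, shift $x_0$ into $[0,\pi)$. Since $(x-X)'\ge-K|x-X|$, we get $x\ge X$, which gives the first claim. For the second, shift $x_0$ into $(-\pi,0]$ and reverse the comparison. ∎

Let $\mathcal E$ be the event $\{\mathfrak e<\infty\}$ if $v>1$, and $\{r_t\to\infty\}$ if $v\le1$. In the latter case explosion is impossible.

**Lemma 2.2.** *Suppose there are $x^*,R^*$ such that $\mathbb P_{(r,x^*)}(\mathcal E)\ge1/2$ for all $r\ge R^*$. Then (E) holds.*

*Proof.* Any piecewise linear path of $x$ is produced by a suitable continuous path $B$. From any point of $\mathcal X$, move $x$ quickly to $\pi\mathbb Z$ and wait until $r>R^*+1$. Then increase $x$ by $2\pi$ so quickly that $r$ stays in $(R^*,\infty)$.

By continuous dependence and the full support of Wiener measure, the set $\{x\in x^*+\pi\mathbb Z,\ r\ge R^*\}$ is therefore reached with probability bounded below locally uniformly in the initial point. Hence $\mathbb P_{(r,x^*)}(\mathcal E)\ge c$ for all $r\ge1$.

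Let $\tau_n$ be the first time after $n$ at which $x\in x^*+\pi\mathbb Z$. On $\mathcal E^c$ every $\tau_n$ is finite, because $x_t\ge x_0+\sigma B_t$. Thus $\mathbb P(\mathcal E\mid\mathcal F_{\tau_n})\ge c$ for all $n$ on $\mathcal E^c$. Lévy's zero–one law gives $\mathbb P(\mathcal E^c)=0$. ∎

## 3. The attractor and its tail

In this section we assume

$$
\kappa>0,\quad\text{and either }\ \alpha>\gamma/3,\ \text{ or }\ \alpha=\gamma/3\text{ and }\sigma>\sigma_* .
$$

This covers $v<v_c$ and the stable part of face III. We prove (A) and (1.3).

**Lemma 3.1.** *There are $\Lambda>1$ and $c_2>0$ with the following property. Let $c_1=\frac12\Lambda^{-2|p|}\log\Lambda$ and $\ell=\ell(R)=c_1R^{-p}$. For large $R$, outside an event of probability at most $e^{-cR^\kappa}$, every trajectory with $r\in[\Lambda^{-2}R,\Lambda^2R]$ throughout $[0,\ell]$ satisfies $r_\ell\le e^{-c_2}r_0$.*

*Proof.* For such a trajectory,

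$$
\log(r_\ell/r_0)\le\Lambda^{2|p|}R^p\ell-\int_0^\ell r^q\sin^2x\,dt. \tag{3.1}
$$

*Case $\alpha\le2\gamma/3$.* Apply Lemma 2.1 with $K=(\Lambda^{-2}R)^\gamma$. Then $\Omega\ell\asymp R^\kappa$ and $\langle M\rangle_\ell\le CR^\kappa$. Fix $\eta>0$. By the exponential martingale inequality, outside an event of probability at most $e^{-cR^\kappa}$, all the trajectories in question have $A_\ell\ge(1-\eta)\Omega\ell$. The integral in (3.1) is then at least

$$
(1-\eta-o(1))\,\Lambda^{-2|q-\gamma|-4\gamma/3}\,(\sigma/\sigma_*)^{2/3}R^{\alpha-\gamma/3}\cdot R^p\ell .
$$

The claim follows on taking $\eta$ and $\Lambda-1$ small.

*Case $\alpha>2\gamma/3$.* Take $\Lambda=2$ and $h=DR^{-\alpha}$, with $D$ a large constant. Call the block $[0,h]$ *favourable* if

$$
|\sigma B_t|\le\sqrt h\ \text{ on }[0,h/3],\qquad 5\sqrt h\le\sigma B_t\le6\sqrt h\ \text{ on }[2h/3,h].
$$

This has probability $\pi_0>0$ independent of $h$. We claim that for large $R$, on a favourable block, all the trajectories in question satisfy

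$$
\int_0^h\sin^2x\,dt\ge h^2. \tag{3.2}
$$

If $A_h\ge\sqrt h$, the integral is at least $\sqrt h\,(4R)^{-\gamma}\ge h^2$, because $h^{3/2}R^\gamma\to0$. Otherwise $x_{t+2h/3}-x_t\in[4\sqrt h,8\sqrt h]$ for $t\le h/3$. The inequality $\sin^2a+\sin^2b\ge1-|\cos(a-b)|$ then gives $\sin^2x_t+\sin^2x_{t+2h/3}\ge3h$. Integrating over $[0,h/3]$ proves (3.2).

The interval $[0,\ell]$ contains $\lfloor\ell/h\rfloor\asymp R^\kappa$ independent blocks. Outside an event of probability at most $e^{-cR^\kappa}$, at least $\pi_0\ell/(2h)$ of them are favourable. The integral in (3.1) is then at least $\frac12\,4^{-|q|}\pi_0DR^p\ell$. Take $D$ large. ∎

### Proof of (A) and of the upper bound

Put $R_k=\Lambda^k$, $\ell_k=\ell(R_k)$ and $T_k=R_k^2$. Cover $[-T_k,T_k]$ by consecutive windows of length $\ell_k$, starting at $-T_k$. Let $G_k$ be the event that the conclusion of Lemma 3.1, with $R=R_k$, holds in every window. The number of windows is polynomial in $R_k$, so $\mathbb P(G_k^c)\le e^{-cR_k^\kappa}$ for large $k$.

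By the choice of $c_1$, no trajectory can rise from $R_j$ to $R_{j+1}$ within time $\ell_k$ when $k-2\le j\le k+1$. So a trajectory that starts a window with $r\le R_{k+1}$ either stays in $[R_{k-2},R_{k+2}]$, or goes below $R_{k-2}$ and ends below $R_{k-1}$. On $G_k$ it therefore satisfies

$$
r_{\rm end}\le\max\{e^{-c_2}r_{\rm start},\,R_{k-1}\}.
$$

Since $p>-1$, we have $\ell_k=o(T_k-T_{k-1})$. For $k$ at least some deterministic $k_*$, the following thus hold on $G_k$.

- (a) If $s\in[-T_k,T_k]$ and $r_s\le R_{k-2}$, then $r\le R_k$ on $[s,T_k]$.
- (b) If $r_{-T_k}\le R_{k+1}$, then $r\le R_k$ on $[-T_{k-1},T_k]$.

Let $k_0\ge k_*$ be the least index such that $G_k$ holds for all $k\ge k_0$. It is almost surely finite, and $\mathbb P(k_0>k)\le Ce^{-cR_k^\kappa}$. Property (a) gives strong completeness.

Now let $k\ge k_0$, $s\in[-T_{k+1},-T_k]$ and $r_s\le R_{k-1}$. Property (a) at level $k+1$ gives $r_{-T_k}\le R_{k+1}$. Applying (b) at levels $k,k-1,\dots,k_0$ gives $r_0\le R_{k_0}$. So the disc of radius $R_{k_0}$ absorbs every bounded set. This proves (A) and the last inequality in (1.3).

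### Invariant measures and the lower bound

The one-point motion is Feller. Its laws are tight, because $\varphi_{0,t}(Z)$ has the law of $\varphi_{-t,0}(Z)$. So an invariant probability measure $\mu$ on $\mathcal X$ exists. For any such $\mu$, let $t\to\infty$ in

$$
\mu(r>R)=\int\mathbb P(|\varphi_{-t,0}(Z)|>R)\,\mu(dZ).
$$

The reverse Fatou lemma gives the middle inequality in (1.3).

Fix a small $\epsilon>0$. Call $\{\operatorname{dist}(x,\pi\mathbb Z)\le\epsilon r^{-m/2}\}$ the *channel*. Start at radius $\rho\ge1$ with $|x_0|\le\delta:=\epsilon\rho^{-m/2}$. By scaling, the event

$$
|\sigma B_t+x_0t/\delta^2|\le\delta/4\quad\text{for all }t\le\delta^2
$$

has probability at least some $\pi_1>0$, uniformly in $\rho$ and $x_0$. For $t\le\delta^2$, as long as $|x|\le2\delta$ and $r\le2\rho$, we have

$$
r^\alpha\sin^2x\le C\epsilon^2\le\tfrac12,\qquad A_t\le C\rho^\gamma\delta^4\le C\epsilon^3\delta\le\delta/4,\qquad0\le\log(r_t/\rho)\le C\epsilon^2\rho^{-\kappa}.
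$$

On the event above, these bounds persist up to time $\delta^2$. At that time $|x|\le\delta/2$, so the solution is again in the channel. Also $\frac d{dt}r^\kappa\ge\frac\kappa2\rho^m$, so $r^\kappa$ has increased by at least $\kappa\epsilon^2/2$.

From any point of $\mathcal X$, the channel is reached by time 1 if $\sigma B_1\ge\pi$. Iterate the preceding step $n=\lceil2(2R)^\kappa/(\kappa\epsilon^2)\rceil$ times. Each step lasts at most one unit of time, so the stationary solution reaches radius $2R$ by time $n+1$ with probability at least $c\pi_1^n$.

Rising from $R$ to $2R$ takes longer than $cR^{-p}$. So on this event, $r>R$ at one of polynomially many deterministic grid times. A union bound gives $\mu(r>R)\ge e^{-CR^\kappa}$. ∎

## 4. Escape

**Proposition 4.1.** *If $\kappa<0$, then (E) holds.*

*Proof.* Here $p>m>0$. Choose $\beta$ with $\beta m<2<\beta p$. Then $\beta\gamma<3$. Put

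$$
\delta_k=2^{-k},\qquad\rho_k=2^{\beta k},\qquad t_k=2\rho_k^{-p}/p.
$$

Start from $x_0=-\delta_k$ and $r_0\ge\rho_k$, with $k$ large. Let $\tau$ be the time at which $x$ first hits $-\delta_{k+1}$. Consider the event that

- $\sigma B$ hits $\delta_k/2$ before $-(k^2-1)\delta_k$, and
- $\sup_{t\le t_k}\sigma B_t<\delta_k/4$.

Its complement has probability at most $k^{-2}+C2^{-k(\beta p-2)}$, which is summable in $k$.

On this event $\tau\wedge\mathfrak e<\infty$, and $|x|\le k^2\delta_k$ before $\tau\wedge\mathfrak e$. During that time, whenever $r\le\rho_{k+1}$, we have $r^\alpha\sin^2x\le\rho_{k+1}^mk^4\delta_k^2\le\frac12$, and so $\dot r\ge r^{1+p}/2$.

Suppose that $\tau<\mathfrak e$ and $r_\tau<\rho_{k+1}$. Then $r<\rho_{k+1}$ on all of $[0,\tau]$, and the differential inequality forces $\tau\le t_k$. Consequently

$$
A_\tau\le\rho_{k+1}^\gamma k^4\delta_k^2t_k=Ck^42^{k(\beta\gamma-\beta p-1)}\delta_k\le\delta_k/4 .
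$$

This gives $x_\tau<-\delta_{k+1}$, a contradiction. So on our event, either the solution explodes, or it reaches $x=-\delta_{k+1}$ with $r\ge\rho_{k+1}$.

Start at a large index $k_1$ and use the strong Markov property. With probability at least $1/2$, either the solution explodes during some stage or all stages are completed. All stages take place while $x<0$, hence before the finite time at which $\sigma B$ hits $\delta_{k_1}$. The solution therefore explodes in both cases. Apply Lemma 2.2. ∎

**Proposition 4.2.** *Suppose $\gamma>q$, and either $\alpha<\gamma/3$, or $\alpha=\gamma/3$ and $\sigma<\sigma_*$. Then (E) holds.*

*Proof.* Put $\beta=\gamma-q>0$. By (2.1),

$$
(r_t^\beta-r_0^\beta)/\beta=\int_0^tr^{\gamma-\alpha}ds-A_t .
$$

Choose $\Lambda>1$ close to 1 and put $K=(\Lambda R)^\gamma$. By the hypothesis there is $c_0>0$ such that $(R/\Lambda)^{\gamma-\alpha}-\Omega(K)\ge2c_0R^{\gamma-\alpha}$ for large $R$.

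The martingale of Lemma 2.1 satisfies $\langle M\rangle_t\le CR^{\gamma-\alpha}t$. So with probability at least $1-\exp(-cR^{\beta/2})$, we have $M_t\le c_0R^{\gamma-\alpha}t+R^{\beta/2}$ for all $t$. On this event, a solution with $r_0=R$ satisfies

$$
(r_t^\beta-R^\beta)/\beta\ge c_0R^{\beta+p}t-R^{\beta/2}-2\pi
$$

until it leaves $(R/\Lambda,\Lambda R)$. It therefore leaves at the top, within time $CR^{-p}$.

Iterate over the radii $\Lambda^jR$. For large $R$, all steps succeed with probability at least $1/2$. Then $r\to\infty$, in finite time if $p>0$. Apply Lemma 2.2. ∎

If $v>v_c$ and $\kappa\ge0$, then $\alpha<\gamma/3$ and $p\le2\gamma/3$, so $q<\gamma$. The two propositions therefore cover all $v>v_c$. Together with Section 3, this proves Theorem 1 and the statement on face III.

## 5. The one-point motion on faces I and II

From now on $p>0$ and $\theta=\sigma^2/p$. Let $\mathcal L$ be the generator of (2.1).

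Suppose that $V\in C^2(\mathcal X)$, that $V-\log r$ is bounded, and that $\mathcal LV\le-cr^p$ for large $r$. Then Itô's formula gives non-explosion for each initial point and tightness of the time averages. The Krylov–Bogoliubov argument gives an invariant probability measure on $\mathcal X$. We call the one-point motion *stable* when these two conclusions hold.

**Proposition 5.1.** *On face I, the one-point motion is stable if $\theta>\theta_1$, and (E) holds if $\theta<\theta_1$.*

*Proof.* Put $z=r^{p/2}\sin x$ and $\mathcal L_0=\frac{\sigma^2}2\partial_z^2+\frac p2z(1-z^2)\partial_z$. Direct computation gives

$$
r^{-p}\mathcal L(\log r+f(z))=1-z^2+\mathcal L_0f+r^{\gamma-3p/2}z^2f'\cos x-\tfrac{\sigma^2}2r^{-p}(zf'+z^2f''). \tag{5.1}
$$

If $f'$ and $f''$ are bounded, the last two terms are $o(1)(1+z^2)$, uniformly as $r\to\infty$.

The invariant law $\nu$ of $\mathcal L_0$ has density $\varrho(z)\propto e^{-(1-z^2)^2/(4\theta)}$. By Section 7, $\nu(1-z^2)$ has the sign of $\theta_1-\theta$. We need the following fact.

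> If $k$ is continuous, $k(z)\sim z^2$ at infinity, and $\nu(k)>0$, then there is $f\in C^2$, with $f'$ compactly supported, such that $k+\mathcal L_0f\ge c(1+z^2)$.

Indeed, for small $c$ the function $k-c(1+z^2)$ has positive mean and is positive at infinity. Truncate it far out and subtract a bump. This gives a compactly supported continuous $\chi\le k-c(1+z^2)$ with $\nu(\chi)=0$. Now take $f'(z)=-2(\sigma^2\varrho(z))^{-1}\int_{-\infty}^z\chi\,d\nu$, so that $\mathcal L_0f=-\chi$.

If $\theta>\theta_1$, apply the fact to $k=z^2-1$. Then $V=\log r-f(z)$ proves stability.

If $\theta<\theta_1$, put $f_1=-\frac2p\log(1+z^2)$ and apply the fact to $k=1-z^2+\mathcal L_0f_1$. This is allowed because $\mathcal L_0f_1\sim2z^2$ and $\nu(\mathcal L_0f_1)=0$. For $V=\log r+f_1(z)+f(z)$ and $r$ at least some $R_0$,

$$
\mathcal LV\ge cr^p,\qquad|\partial_xV|^2\le Cr^p,\qquad V\le\log r+C .
$$

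For small $\epsilon\in(0,p)$, the function $U=e^{-\epsilon V}$ therefore satisfies $\mathcal LU\le-cr^pU\le-c'<0$ on $\{r\ge R_0\}$.

Let $\tau$ be the hitting time of $\{r=R_0\}$. Starting from $(r_0,0)$ with $r_0>R_0$, optional stopping gives $\mathbb E(\tau\wedge\mathfrak e)<\infty$ and $\mathbb P(\tau<\mathfrak e)\le Cr_0^{-\epsilon}$. Apply Lemma 2.2. ∎

**Proposition 5.2.** *On face II, the one-point motion is stable for every $\sigma>0$.*

*Proof.* The function

$$
k(z)=\frac4{\sigma^2}\int_{-\infty}^z\exp\Big(-\frac2{\sigma^2}\int_u^z(\tfrac p2s+s^2)\,ds\Big)du
$$

solves $\frac{\sigma^2}2k'+(\frac p2z+z^2)k=2$. By l'Hôpital's rule, $k(z)\sim2/z^2$ as $|z|\to\infty$. So $F(z)=\int_0^zk$ is bounded.

For $|x|\le\pi/2$ put $z=r^{p/2}x$ and $D=r^\alpha\sin^2x$. Then

$$
r^{-p}\mathcal LF(z)=\tfrac{\sigma^2}2k'+\Big(\tfrac p2z(1-D)+z^2\frac{\sin^2x}{x^2}\Big)k=2-\tfrac p2zkD+O(x^2).
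$$

Let $0\le\chi(x)\le1$ be smooth, equal to 1 for $|x|\le\frac12$ and to 0 for $|x|\ge1$. Put $V=\log r-\chi(x)F(z)$, extended $\pi$-periodically.

In $r^{-p}\mathcal LV$, the terms containing derivatives of $\chi$ are $O(r^{\gamma-p})$ and vanish for $|x|<\frac12$. They are $o(1)D$ as $r\to\infty$, because $\gamma-p=\gamma/3<\alpha$. The quantities $1-\chi$ and $x^2$ are also $o(1)D$. Hence

$$
r^{-p}\mathcal LV=-1-\big(1-\tfrac p2\chi\,zk(z)+o(1)\big)D .
$$

For $|z|$ at least some $z_0$ and $r$ large, the bracket is positive. For $|z|\le z_0$, we have $D\le z_0^2r^{\alpha-p}\to0$. So $\mathcal LV\le-r^p/2$ for large $r$. ∎

## 6. The flow on faces I and II

### The scaling limit

Put $y=(R/r)^p$ and $\xi=R^{p/2}x$, and measure time in units of $R^{-p}/p$. Write $S_R(\xi)=R^p\sin^2(R^{-p/2}\xi)$. With a new standard Brownian motion $B$, equation (2.1) becomes

$$
\dot y=-1+R^{\alpha-p}y^{-\alpha/p}S_R(\xi),\qquad d\xi=p^{-1}R^{\gamma-3p/2}y^{-\gamma/p}S_R(\xi)\,dt+\sqrt\theta\,dB. \tag{6.1}
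$$

As $R\to\infty$, the coefficients converge locally uniformly on $\mathbb R\times(0,\infty)$ to those of

$$
\dot y=-1+a\xi^2/y,\qquad d\xi=b\,\xi^2y^{-3/2}dt+\sqrt\theta\,dB. \tag{6.2}
$$

Here $(a,b)=(1,0)$ on face I, and $(a,b)=(0,1/p)$ on face II.

The noise is additive, so time can be reversed pathwise at any fixed time. This gives the *backward model*

$$
dy=(1-a\xi^2/y)\,ds,\qquad d\xi=-b\,\xi^2y^{-3/2}ds+\sqrt\theta\,d\tilde B, \tag{6.3}
$$

where $\tilde B$ is again a Brownian motion. Let $\zeta$ be its lifetime in $\mathbb R\times(0,\infty)$. The model is invariant under the scaling $(s,\xi,y)\mapsto(cs,\sqrt c\,\xi,cy)$.

With $z=\xi/\sqrt y$, the generator of (6.3) maps $y\,g(z)$ to $(\mathcal Gg)(z)$, where

$$
\mathcal Gg=\tfrac\theta2g''-Pg'+(1-az^2)g,\qquad P(z)=\tfrac12z(1-az^2)+bz^2 .
$$

If $\Phi'=P/\theta$, then $\mathcal G(e^\Phi\psi)=-e^\Phi H\psi$, with

$$
H=-\frac\theta2\partial_z^2+\frac{P^2}{2\theta}-\frac{P'}2-1+az^2 .
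$$

On face I, $H=H^{\rm I}_\theta$. On face II, the substitution $z=p(z'-\frac14)$ turns $H$ into $H^{\rm II}_{\sigma^2/p^3}$.

Let $\lambda_0$ be the lowest eigenvalue of $H$. In view of Sections 5 and 7, the next two propositions complete the proof of Theorem 2.

### Blow-up at exceptional times

**Proposition 6.1.** *If $\lambda_0<0$, then $\inf_Z\mathfrak e(Z)=0$ almost surely.*

*Proof.* Let $\mathcal K_s=\{(\xi,y):|\xi|\le\sqrt s,\ s/2\le y\le2s\}$. In Steps 1 and 2 the clock of (6.3) starts at $s=1$.

**Step 1: steering.** There is $C_0$ such that, for every compact $\mathcal C\subset\mathbb R\times(0,2]$ and every starting point in $\mathcal C$,

$$
\mathbb P\big((\xi_s,y_s)\in\operatorname{int}\mathcal K_s\big)\ge c(\mathcal C)\,s^{-C_0},\qquad s\ge2. \tag{6.4}
$$

For $s\in[2,4]$, steer $\xi$ quickly to 0 and hold it there. Then $y_s$ is close to $y_1+s-1\in(s/2,2s)$. So the probability is positive. It is also lower semicontinuous in $s$ and in the starting point, hence bounded below. For larger $s$, follow this first step by repeated doublings of time, using scaling and the case $\mathcal C=\mathcal K_1$.

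**Step 2: survival over one block.** We show that for some $L\ge2$ and every starting point in $\mathcal K_1$,

$$
\mathbb P\big((\xi_L,y_L)\in\operatorname{int}\mathcal K_L\big)\ge3/L. \tag{6.5}
$$

Choose $N>2$ so large that the lowest Dirichlet eigenvalue $-\delta$ of $H$ on $[-N,N]$ is negative. This gives $g>0$ on $(-N,N)$ with $g(\pm N)=0$ and $\mathcal Gg=\delta g$.

Let $\tau$ be the exit time from $\{y>0,\ |\xi|<N\sqrt y\}$. The function $yg(z)$ extends continuously by zero to the boundary of this region, including the origin. Also $y_s\le2s$. By Itô's formula, $u(s)=\mathbb E[y_sg(z_s);\,s<\tau]$ is absolutely continuous, with

$$
u'(s)=\delta\,\mathbb E[g(z_s);\,s<\tau]\ge\frac{\delta\,u(s)}{2s}\quad\text{a.e.}
$$

Hence $cs^{\delta/2}\le u(s)\le Cs$, uniformly over starting points in $\mathcal K_1$. In particular $\delta\le2$.

Fix $\epsilon\in(0,1)$ with $C_0\epsilon<\delta/2$. For large $L$ there is $s\in[L^{1-\epsilon},L/2]$ with

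$$
\delta s\,\mathbb E[g(z_s);\,s<\tau]\le2u(s)/\epsilon.
$$

Otherwise $u$ would grow by a factor $(L^\epsilon/2)^{2/\epsilon}\asymp L^2$ on this interval, contradicting $c\le u\le CL$.

At this $s$, the event $\{y_s\le\delta\epsilon s/4\}$ contributes at most half of $u(s)$. Therefore

$$
\mathbb P(s<\tau,\ y_s\ge\delta\epsilon s/4)\ge cu(s)/s\ge cL^{\delta/2-1}.
$$

On the event on the left, the state rescaled by $s$ lies in a fixed compact subset of $\mathbb R\times(0,2]$. By (6.4), the probability in (6.5) is at least $cL^{\delta/2-1-C_0\epsilon}$. This exceeds $3/L$ for large $L$. Fix such an $L$.

**Step 3: the true equation.** There are $c_0,\varepsilon_0>0$ such that the following holds for all $s\le\varepsilon_0$.

> Run (2.1) backwards for time $(L-1)s$ from any state with $(x/\sqrt p,\,r^{-p}/p)\in\mathcal K_s$. With probability at least $2/L$, we have $r^{-p}\ge c_0s$ throughout, and $(x/\sqrt p,\,r^{-p}/p)$ ends in $\mathcal K_{Ls}$.

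Call this outcome a *success*. If the statement were false, there would be counterexamples with $s\to0$, $c_0\to0$ and rescaled starting points converging in $\mathcal K_1$. Rescale as in (6.1) with $R^{-p}=ps$, and drive all the equations by the same Brownian path. On the event in (6.5) for the limiting starting point, the solutions converge uniformly on $[1,L]$, so they are eventually successes. Fatou's lemma gives a contradiction.

**Step 4: second moment.** Fix $\varepsilon\le\varepsilon_0$ and $n\ge2$, and put $s_j=\varepsilon L^{1-j}$. For $T\in[\varepsilon,2\varepsilon]$, solve (2.1) backwards from the state $x=0$, $r^{-p}=ps_n$ at time $T-s_n$. Let block $j$ be the time interval $[T-s_{j-1},T-s_j]$. The blocks are traversed in the order $j=n,\dots,1$.

If blocks $n,\dots,j+1$ are successes, let $\pi_j\ge2/L$ be the conditional probability, given the current state, that block $j$ is a success. Put $W_{n+1}(T)=1$ and

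$$
W_j(T)=\frac{\mathbf 1\{\text{blocks }n,\dots,j\text{ are successes}\}}{\pi_n\cdots\pi_j}.
$$

Then $\mathbb EW_j(T)=1$ and $W_1(T)\le(L/2)^jW_{j+1}(T)$. Moreover, $W_j(T)$ depends only on the increments of $B$ in $[T-s_{j-1},T]$.

Suppose $s_j\le T'-T<s_{j-1}$. If $j\le n$, then $W_{j+1}(T')$ is independent of $W_1(T)$, so

$$
\mathbb E[W_1(T)W_1(T')]\le(L/2)^j .
$$

The same bound holds for $j>n$, since $W_1\le(L/2)^n$. Hence $Y_n=\varepsilon^{-1}\int_\varepsilon^{2\varepsilon}W_1(T)\,dT$ satisfies

$$
\mathbb EY_n=1,\qquad\mathbb EY_n^2\le\sum_{j\ge2}2L^{2-j}(L/2)^j=L^2 .
$$

So $\mathbb P(Y_n>0)\ge L^{-2}$. With probability at least $L^{-2}$, we therefore have $Y_n>0$ for infinitely many $n$.

Time 0 always lies in block 1. So if $Y_n>0$, some trajectory starts at time 0 in the fixed disc $\{r\le(c_0\varepsilon)^{-1/p}\}$ and reaches radius $(ps_n)^{-1/p}$ by time $2\varepsilon$. If this happens for infinitely many $n$, continuity of the flow and compactness force $\inf_Z\mathfrak e(Z)\le2\varepsilon$.

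Letting $\varepsilon\to0$ gives $\mathbb P(\inf_Z\mathfrak e(Z)=0)\ge L^{-2}$. Blumenthal's zero–one law finishes the proof. ∎

### Absence of exceptional times

**Proposition 6.2.** *If $\lambda_0>0$, then (A) holds.*

*Proof.*

**Step 1: the backward lifetime.** We show that, for every starting point,

$$
\mathbb E_{(\xi,y)}\zeta\le Cy. \tag{6.6}
$$

The ground state of $H$ gives $g>0$ with $\mathcal Gg=-\lambda_0g$. Put $g_1=1$ on face I, and $g_1(z)=1+\int_{-\infty}^z(1+u^2)^{-3/4}du$ on face II. In both cases $g_1\ge1$ is bounded, and $\mathcal Gg_1\le-1$ outside a compact interval $J$.

For large $C_1$, the function $g_2=C_1g+g_1$ satisfies $\mathcal Gg_2\le-1$ everywhere. Choose $C_2\ge1$ with $C_2g_1>g_2$ on $J$, and let $G=\min(g_2,C_2g_1)$. This function is positive and bounded. By the Itô–Tanaka formula, $y_sG(z_s)+s$ is a local supermartingale on $[0,\zeta)$. This gives (6.6).

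**Step 2: all solutions of the limit equation at once.** For $M\ge1$ and an integer $j\ge2$, let $\mathcal N(j,M)$ be the event that (6.2) has a solution on $(0,j)$ with $1\le y_t\le M+j-t$. We claim that

$$
\sum_j\mathbb P(\mathcal N(j,M))<\infty. \tag{6.7}
$$

Take such a solution and read it backwards from time $j-1$.

*Face II.* At backward time $s$ we have $y\le M+1+s$, so the backward drift of $\xi$ is at most $-b\xi^2(M+1+s)^{-3/2}$. Let $\zeta_n$ be the lifetime of (6.3) started from $(n,M+1)$. That solution can die only through $\xi\to-\infty$, so $\zeta_n$ increases with $n$. By scalar comparison, $\mathcal N(j,M)$ implies $\sup_n\zeta_n\ge j-1$. By (6.6) and monotone convergence, $\mathbb E\sup_n\zeta_n<\infty$. This proves (6.7).

*Face I.* Here $\xi-\sqrt\theta B$ is constant, and $\int_{j-1}^j\xi^2dt=\int_{j-1}^jy(\dot y+1)\,dt\le C$. Hence

$$
|\xi_{j-1}|+1\le Q_j:=C+\sqrt\theta\operatorname*{osc}_{[j-1,j]}B .
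$$

The variable $Q_j$ is independent of the increments before time $j-1$.

Choose $\eta\in(0,1)$ so small that $c_\eta=\sqrt{1-\eta}/(1+\eta)$ satisfies $\theta':=c_\eta^2\theta>\theta_2$. Then (6.6) also holds for the parameter $\theta'$.

Let $\xi'$ be the translate of the path $\xi$ whose value at time $j-1$ is the nearest point $\eta i$ of $\eta\mathbb Z$. Then $\xi^2\ge(1-\eta)\xi'^2-\eta$. Since $y\ge1$, the function $\tilde y=y/(1+\eta)$ satisfies, in backward time,

$$
d\tilde y/ds\le1-(c_\eta\xi')^2/\tilde y .
$$

By comparison, the backward model with parameter $\theta'$ started from $(c_\eta\eta i,M+1)$ has lifetime $\zeta_i'\ge j-1$. Therefore

$$
\sum_{j\ge2}\mathbb P(\mathcal N(j,M))\le\sum_{i\in\mathbb Z}\mathbb P(Q_2\ge\eta|i|)\sum_{j\ge2}\mathbb P(\zeta_i'\ge j-1).
$$

The inner sum is bounded uniformly in $i$ by (6.6), and $\mathbb EQ_2<\infty$. This proves (6.7).

**Step 3: compactness.** Let $\mathcal N_R(j,M)$ be the event that (6.1) has a solution on $[0,j]$ with $y\ge1$ and $y_j\le M$. We claim that

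$$
\limsup_{R\to\infty}\mathbb P(\mathcal N_R(j,M))\le\mathbb P(\mathcal N(j,M)). \tag{6.8}
$$

Drive all the equations (6.1) by the same path $B$. By the reverse Fatou lemma, it suffices to show that $\mathcal N(j,M)$ occurs whenever such solutions exist along a sequence $R\to\infty$. In this step constants may depend on $j$, $M$ and $B$.

Since $\dot y\ge-1$, we have $1\le y_t\le M+j-t$. Integrating the equation for $y$ gives $\int_0^jS_R(\xi)\,dt\le CR^{p-\alpha}$. So $x=R^{-p/2}\xi$ satisfies $\int_0^j\sin^2x\,dt\le CR^{-\alpha}\to0$. The total drift of $x$ is at most $CR^{\gamma-q}$, which tends to 0 on both faces, and its noise also tends to 0. After a shift by a multiple of $\pi$, we therefore have $x\to0$ uniformly. In particular $S_R(\xi)\ge\xi^2/2$ for large $R$.

Put $u=\xi-\sqrt\theta B$, which is nondecreasing.

- On face I, $\int_0^j\xi^2dt\le C$ and the oscillation of $u$ tends to 0. So $u$ is bounded.
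- On face II, $\dot u\ge cu^2$ whenever $|u|\ge C$. Integrate this forwards where $u$ is large and positive, and backwards where it is large and negative. This gives $|u_t|\le C+C/\min(t,j-t)$.

In both cases $(u,y)$ is locally uniformly bounded on $(0,j)$, and by (6.1) it is locally equicontinuous. A subsequence converges to a solution of (6.2) with the required bounds. This proves (6.8).

**Step 4: stepping down.** By (6.7), we can choose an integer $L\ge3$ with $\sum_{j\ge L-1}\mathbb P(\mathcal N(j,2))<1/6$. We can then choose an integer $T\geq L$ with $\mathbb P(\mathcal N(T,L^2))<1/6$.

Consider all trajectories that start in the disc $\{y\ge L\}$. If one of them first reaches $y=1$ at a time $t\le T$, then $t\ge L-1$ and $\mathcal N_R(\lfloor t\rfloor,2)$ occurs. If none does, but one has $y_T\le L^2$, then $\mathcal N_R(T,L^2)$ occurs.

Put $\Lambda=L^{1/p}$ and return to the original variables. By (6.8), the following holds for all large $\rho$.

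> With probability at least $2/3$, the maximal radius of the image of the disc $\{r\le\rho\}$ reaches $\rho/\Lambda$ within time $C\rho^{-p}$, and before it reaches $\Lambda\rho$.

**Step 5: coming down from infinity.** Put $R_k=\Lambda^k$ and $D_k=\{r\le R_k\}$. Choose $k_0$ so that Step 4 applies to $\rho=R_k$ for all $k>k_0$.

Define a chain of levels as follows. At level $k>k_0$, start the flow afresh on $D_k$. Stop when the maximal radius reaches $R_{k-1}$ or $R_{k+1}$, or when time $CR_k^{-p}$ has elapsed. Move to level $k-1$ in the first case, and to level $k+1$ otherwise. At each step, the disc of the current level contains the image of the initial disc.

By the strong Markov property, each step goes down with conditional probability at least $2/3$. So the chain reaches $k_0$ after finitely many steps, and the expected number of visits to any one level is at most 3. The expected real time needed is at most

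$$
3C\sum_{k>k_0}R_k^{-p}<\infty,
$$

uniformly in the initial level. Rising from $R_{k_0}$ to $R_{k_0+1}$ takes at least a fixed positive time, after which we restart the chain. This proves strong completeness.

Let $\tau_k$ be the first time at which $\varphi_{0,t}(D_k)\subset D_{k_0}$. These times increase with $k$ and have bounded expectations, so they have an almost surely finite limit $\tau$. By continuity of each trajectory, $\varphi_{0,\tau}(\mathbb R^2)\subset D_{k_0}$. Thus $\varphi_{0,t}(\mathbb R^2)$ is bounded for all $t\ge\tau$.

By stationarity, the probability that $\varphi_{-n,0}(\mathbb R^2)$ is bounded tends to 1. So almost surely there is a least integer $n$ with this property. The closure of $\varphi_{-n,0}(\mathbb R^2)$ is then a compact absorbing set, and (A) follows. ∎

## 7. The constants

**Lemma 7.1.** *There are $\theta_1\in(0,1)$, $\theta_2\in(\frac32,2)$ and $\theta_3>0$ such that:*

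- *$I(\theta)$ has the sign of $\theta_1-\theta$;*
- *the lowest eigenvalue of $H^{\rm I}_\theta$ has the sign of $\theta-\theta_2$;*
- *the lowest eigenvalue of $H^{\rm II}_\theta$ has the sign of $\theta-\theta_3$.*

*Proof.* Both operators have confining polynomial potentials. So their spectra are discrete, and their lowest eigenvalues are continuous in $\theta$.

*The constant $\theta_1$.* Substituting $u=|1-z^2|$ gives

$$
e^{1/(4\theta)}I(\theta)=\int_0^\infty u\,e^{(1-u^2)/(4\theta)}\Big(\frac{\mathbf 1_{u<1}}{\sqrt{1-u}}-\frac1{\sqrt{1+u}}\Big)du .
$$

The bracket has the sign of $1-u$. So the right side decreases strictly in $\theta$, from $+\infty$ to $-\infty$. This defines $\theta_1$.

Now take $\theta=\theta_1$ and $\nu$ as in Section 5. Put $U=z^2-1$ and $n_k=\nu(z^2U^k)=\nu(U^k)+\nu(U^{k+1})$. Integration by parts gives $n_{k+1}=\theta(\nu(U^k)+2kn_{k-1})$. Since $\nu(U)=0$,

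$$
(n_0,\dots,n_4)=(1,\ \theta,\ 2\theta,\ 5\theta^2,\ 13\theta^2).
$$

The Gram determinant $\det(n_{i+j})_{0\le i,j\le2}=18\theta^3(1-\theta)$ must be positive. Hence $\theta_1<1$.

*The constant $\theta_2$.* Rescale $z$ by $\theta^{1/4}$ and put $t=\theta^{-1/2}$. Then $\theta^{-1/2}H^{\rm I}_\theta$ becomes

$$
-\tfrac12\partial_z^2+\tfrac18z^2(z^2-t)^2+\tfrac14(7z^2-5t).
$$

The $t$-derivative of this potential is at most $t^2/16-5/4$. So the lowest eigenvalue of $\theta^{-1/2}H^{\rm I}_\theta$ is strictly increasing in $\theta$ for $\theta>1/20$.

If $\psi^2$ is a centred normal density of variance $s$, then

$$
\langle\psi,H^{\rm I}_\theta\psi\rangle=\frac\theta{8s}+\frac{15s^3-6s^2+s}{8\theta}+\frac{7s-5}4 .
$$

This is negative for $s=\theta\le1/20$, and for $(\theta,s)=(\frac32,\frac25)$. On the other hand, dropping the nonnegative sextic term bounds the eigenvalue below by $\sqrt{7\theta/8}-5/4$, which is positive at $\theta=2$. So there is a unique change of sign, and it lies in $(\frac32,2)$.

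*The constant $\theta_3$.* Rescale $z$ by $\theta^{1/3}$. The lowest eigenvalue of $H^{\rm II}_\theta$ then equals $\theta^{1/3}\mu_0(\theta^{-2/3}/16)-1$, where

$$
\mu_0(t)=\inf_{\|\psi\|_2=1}\tfrac12\|\psi'+(z^2-t)\psi\|_2^2 .
$$

The infimum is attained. It is positive because $e^{tz-z^3/3}\notin L^2$.

Since also $e^{z^3/3-tz}\notin L^2$, the operator $\partial_z+z^2-t$ has dense range. Its inverse has norm $(2\mu_0(t))^{-1/2}$ and kernel

$$
\mathbf 1_{u<z}\exp\big(t(z-u)-(z^3-u^3)/3\big).
$$

This kernel is nonnegative and increases with $t$, so $\mu_0$ is nonincreasing. Hence $\theta^{1/3}\mu_0(\theta^{-2/3}/16)$ increases strictly from $0$ to $\infty$. This defines $\theta_3$. ∎
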